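# The sharp modulus of continuity of matrix spectral factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F=F^+(F^+)^*$ and $G=G^+(G^+)^*$ be spectral factorizations of $n\times n$ densities on the circle, $n\ge2$. We determine, up to absolute constants, how large $\|F^+-G^+\|_{H_r}^r$ can be for $0<r\le2$, given bounds on $\|F-G\|_{L_1}$, on $\|\log\det F-\log\det G\|_{L_1}$, and on the distributions of the size and degeneracy of $F$. In particular, we settle both questions on optimal exponents posed by Ephremidze, Shargorodsky and Spitkovsky. The main tool is a dimension-free analogue of Kolmogorov's weak type inequality for matrix spectral factors.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$. We write $\|\cdot\|$ for the operator norm of a matrix, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, and $\|F\|_r=(\int\|F\|^r\,dm)^{1/r}$. The nonincreasing rearrangement on $(0,1)$ of a function $h\ge0$ is $h^\downarrow$. Thus $\|F\|^\downarrow$ is the rearrangement of $\zeta\mapsto\|F(\zeta)\|$.

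Let $\mathcal S_n$ be the class of integrable, a.e. positive definite $n\times n$ matrix functions $F$ with $\log\det F\in L_1$. By [10, 12], each $F\in\mathcal S_n$ has a unique factorization $F=F^+(F^+)^*$ in which $F^+\in H_2^{n\times n}$, $\det F^+$ is outer, and $F^+(0)$ is positive definite. In particular,
$$\log\det F^+(0)=\tfrac12\int\log\det F\,dm. \tag{1}$$
As in [9], the degeneracy of $F$ is measured by
$$Q_F=\frac{\max(1,\|F\|)^n}{\det F}\ge1,\qquad \ell_F=-\log Q_F\in L_1 .$$
For $\delta>0$ and $d\ge0$ we study the modulus of continuity
$$\omega_r(F;\delta,d)=\sup\big\{\|F^+-G^+\|_r^r:\ G\in\mathcal S_n,\ \|F-G\|_1\le\delta,\ \|\log\det F-\log\det G\|_1\le d\big\}.$$

### 1.1. Previous results

Barclay [2] proved that $\omega_2(F;\delta,d)\to0$ as $\delta,d\to0$; see also [7]. Ephremidze, Shargorodsky and Spitkovsky obtained rates for $n=1$ in [8] and for all $n$ in [9].

Let $F\in L_{p_0}$, where $1<p_0\le\infty$. Put $\kappa=1-1/p_0$, and let $1<p<\infty$. Theorems 1.3 and 1.4 of [9] give, for small $\delta$,
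$$\omega_2(F;\delta,d)\le C\big(d+|\log\delta|^{1-p}\big)^{\kappa}\qquad\text{if }\ell_F\in L_p, \tag{2}$$
$$\omega_2(F;\delta,d)\le C\big(d+\delta^{\frac p{p+1}}|\log\delta|\big)^{\kappa}\qquad\text{if }Q_F\in L_p. \tag{3}$$
Here $C$ depends on $n$, on the exponents and on the relevant norms. Both bounds follow from Orlicz space estimates [9, Theorems 3.1, 3.2]. In the bounded case, [9, Theorem 1.5] gives
$$\omega_2(F;\delta,d)\le\|F\|_\infty\big(n\|Q_F\|_\infty\,\delta+d\big). \tag{4}$$
This last estimate was recently applied to the $SU(2n)$ nonlinear Fourier transform in [1].

Examples 5.1 and 5.2 of [9] use bounded densities $F$ that vary with $\delta$. They give lower bounds of order $|\log\delta|^{-p}$ in the setting of (2), and of order $\delta^{2p/(2p+1)}$ in the setting of (3). The authors ask for the optimal power in (2), and how far the exponent in (3) can be improved. I know of no later improvement of these upper or lower bounds.

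### 1.2. New results

Let $\beta\ge1$ be a function on $\mathbb T$ or on $(0,1)$ with $\log\beta$ integrable. Define
$$W(\beta,\delta)=\sup\Big\{\int\log(1+w\beta):\ w\ge0,\ \int w\le\delta\Big\}.$$
This is the water-filling functional of information theory [4, §9.4]. An explicit formula for it is recalled in Section 2.

Let $a,b:(0,1)\to[1,\infty)$ be nonincreasing, with $a$ and $\log b$ integrable. Put
$$\mathcal K_n(a,b)=\{F\in\mathcal S_n:\ \|F\|^\downarrow\le a,\ \ Q_F^\downarrow\le b\ \text{ a.e.}\}.$$
Every $F\in\mathcal S_n$ lies in such a class. Finally, put
$$J_r(\sigma)=\int_0^1a(t)^{r/2}\min(1,\sigma/t)^r\,dt,\qquad 0<\sigma\le1 .$$
Since $a$ is nonincreasing, $\int_0^\sigma a\le J_2(\sigma)\le2\int_0^\sigma a$.

**Theorem 1 (sharp modulus).** *Let $n\ge2$, and let $a,b$ be as above. There is an explicit $F_{a,b}\in\mathcal K_n(a,b)$ such that, for all $0<r\le2$, $0<\delta\le1$ and $d\ge0$,*
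$$2^{-15}J_r(\sigma)\ \le\ \omega_r(F_{a,b};\delta,d)\ \le\ \sup_{F\in\mathcal K_n(a,b)}\omega_r(F;\delta,d)\ \le\ 10^5J_r(\sigma),$$
*where*
$$\sigma=\min\big\{1,\ d+n\delta+W(\sqrt b,\delta)\big\}.$$

The estimate is therefore sharp simultaneously in $\delta$, $d$, $n$, $a$ and $b$, and a single density is extremal at all scales.

No such bound exists for $r>2$. To see this, take $F=I$ and $G=\operatorname{diag}(g,1/g,1,\dots,1)$, with $g\ge1$, $\|g-1\|_1\le\delta$ and $g\notin L_{r/2}$.

For $r=2$ the upper bound holds with small constants.

**Theorem 2.** *For all $n\ge1$, $F\in\mathcal S_n$, $\delta>0$ and $d\ge0$,*
$$\omega_2(F;\delta,d)\le2\delta+4\int_0^{\tau}\|F\|^\downarrow(t)\,dt,\qquad \tau=\min\Big\{1,\ \frac d2+3(n-1)\delta+10\,W\big(\sqrt{Q_F},\delta\big)\Big\}.$$

The next corollary answers the two questions of [9].

**Corollary 3.** *Let $1<p_0\le\infty$, $\kappa=1-1/p_0$, $F\in\mathcal S_n\cap L_{p_0}$ and $0<\delta\le1/e$.*

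*(a) Let $0<p\le\infty$ and $\gamma=\frac{2p}{2p+1}$, with $\gamma=1$ if $p=\infty$. Then*
$$\omega_2(F;\delta,d)\le2\delta+4\|F\|_{p_0}\Big(\frac d2+3n\delta+\frac{10}\gamma\big(\|Q_F\|_p^{1/2}\,\delta\big)^{\gamma}\Big)^{\kappa}.$$

*(b) Let $1<p<\infty$. Then*
$$\omega_2(F;\delta,d)\le2\delta+4\|F\|_{p_0}\Big(\frac d2+3n\delta+10\sqrt\delta+5\|\ell_F\|_p^p\,|\log\delta|^{1-p}\Big)^{\kappa}.$$

*(c) For $n\ge2$ both rates are attained, already with $\det G=\det F$:*
$$\sup\big\{\omega_2(F;\delta,0):\|F\|_{p_0}\le2,\ \|Q_F\|_p\le2^{1/p}\big\}\ge2^{-16}\delta^{\gamma\kappa},$$
$$\sup\big\{\omega_2(F;\delta,0):\|F\|_{p_0}\le2,\ \|\ell_F\|_p\le1\big\}\ge2^{-15}\big(4^{-p}|\log\delta|^{1-p}\big)^{\kappa}.$$
*The exponents $\gamma\kappa$ and $(1-p)\kappa$ cannot be improved even if the constant may depend arbitrarily on $F$.*

The comparison with (2)–(4) is as follows.

- In (3), the term $\delta^{p/(p+1)}|\log\delta|$ improves to $\delta^{2p/(2p+1)}$, and this is optimal.
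- In (2), the optimal power is $1-p$. The factor $n+1$ that multiplies this term in [9] is unnecessary.
- In (4), when $\|F\|_\infty\le1$, the coefficient $n\|Q_F\|_\infty$ can be replaced by an absolute multiple of $n+\|Q_F\|_\infty^{1/2}$.

Section 7 shows that $p/(p+1)$ is the sharp exponent for a different problem, in which only the *mean* of $\log\det G$ is controlled.

The upper bounds rest on the following theorem. For positive definite matrices $A,B$, let $\mu_1,\dots,\mu_n$ be the eigenvalues of $A^{-1/2}BA^{-1/2}$, and put
$$\mathcal E(A,B)=\sum_j|\log\mu_j|,\qquad \mathcal D(A,B)=\log\det\frac{A+B}2-\frac12\log\det(AB).$$
The second quantity is known as the S-divergence [11]. Since $\mathcal D=\sum_j\log\cosh(\frac12\log\mu_j)$, we have
$$0\le\mathcal D\le\mathcal E/2 . \tag{5}$$

**Theorem 4.** *Let $n\ge1$ and $F,G\in\mathcal S_n$. Put*
$$H=\frac{F+G}2,\quad Z=(H^+)^{-1}(F^+-G^+),\quad D=\int\mathcal D(F,G)\,dm,\quad E=\int\mathcal E(F,G)\,dm .$$
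*Then $\|Z\|\le2$ a.e., and*
$$\int\|Z\|_{HS}^2\,dm\le4D, \tag{6}$$
$$m\{\|Z\|_{HS}>y\}\le\frac{11E}{y}\qquad(y>0). \tag{7}$$
*The constant $4$ in (6) is optimal.*

The idea of controlling a quotient of spectral factors by its determinant at the origin comes from Barclay [2, Lemma 5.2]. The papers [2, 9] apply it after truncating the small eigenvalues of $F$. We divide both factors by the factor of the midpoint $H$, which makes truncation unnecessary. In the scalar case, where $F^+$ is given by a formula, Kolmogorov's inequality was already used in [8].

We use three classical results.

- **Smirnov's theorem** [6, Theorem 2.11]. A function in the Smirnov class $N^+$ with bounded boundary values lies in $H_\infty$.
- **Kolmogorov's inequality**, with Davis's constant [5]. For real $u\in L_1$ with conjugate function $\tilde u$, one has $m\{|\tilde u|>y\}\le1.35\,\|u\|_1/y$.
- **The Hardy–Littlewood inequality** [3, Chapter 2]. For $f,g\ge0$, one has $\int fg\,dm\le\int_0^1f^\downarrow g^\downarrow$.

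## 2. The water-filling functional

The function $\eta\mapsto\int(\eta-1/\beta)_+$ is continuous, vanishes at $0$ and tends to infinity. So there is $\eta>0$ at which it equals $\delta$. For each value of $\beta$, the concave function $w\mapsto\log(1+w\beta)-w/\eta$ attains its maximum over $w\ge0$ at $w=(\eta-1/\beta)_+$. Integrating, we obtain
$$W(\beta,\delta)=\int\log_+(\eta\beta),\qquad\text{where}\quad\int(\eta-1/\beta)_+=\delta. \tag{8}$$
Hence $W$ depends on $\beta$ only through its distribution. By definition it is nondecreasing in $\beta$. Therefore
$$W\big(\sqrt{Q_F},\delta\big)\le W(\sqrt b,\delta)\qquad\text{for }F\in\mathcal K_n(a,b). \tag{9}$$

For every $\eta>0$ we have $1+w\beta\le(1+w/\eta)\max(1,\eta\beta)$. Thus
$$W(\beta,\delta)\le\frac\delta\eta+\int\log_+(\eta\beta)\qquad\text{for every }\eta>0. \tag{10}$$
Taking $\eta=\sqrt\delta$ shows that $W(\beta,\delta)\to0$ as $\delta\to0$.

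## 3. Proof of Theorem 4

The function $H$ is integrable and $H\ge F/2$, so $H\in\mathcal S_n$. Put
$$C=H^+,\qquad X=C^{-1}F^+,\qquad Y=C^{-1}G^+,$$
so that $Z=X-Y$. Almost everywhere on $\mathbb T$,
$$XX^*+YY^*=C^{-1}(F+G)(C^*)^{-1}=2I. \tag{11}$$
Since $\det C$ is outer, Cramer's rule shows that the entries of $X$ and $Y$ belong to $N^+$. By (11) and Smirnov's theorem, they belong to $H_\infty$. Also $ZZ^*\le2(XX^*+YY^*)=4I$, so $\|Z\|\le2$.

**Proof of (6).** The matrix $X(0)=C(0)^{-1}F^+(0)$ is a product of two positive definite matrices, so its eigenvalues are positive. Applying $x\ge1+\log x$ to them gives
$$\operatorname{tr}X(0)\ge n+\log\det X(0).$$
The same holds for $Y(0)$. Put $U=X-I$ and $V=Y-I$. By (11), the mean value property and (1),
$$\begin{aligned}\int\big(\|U\|_{HS}^2+\|V\|_{HS}^2\big)\,dm&=4n-2\operatorname{tr}X(0)-2\operatorname{tr}Y(0)\\&\le-2\log\det X(0)-2\log\det Y(0)\\&=\int(2\log\det H-\log\det F-\log\det G)\,dm=2D.\end{aligned} \tag{12}$$
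Since $Z=U-V$, this gives (6).

For optimality, take $n=1$, $F=1$ and $G=|1+\varepsilon z|^2$. As $\varepsilon\to0$, we have $\int|Z|^2dm\sim\varepsilon^2$ and $D\sim\varepsilon^2/4$.

**Proof of (7).** Write $Z=h+ik$ with $h$ and $k$ Hermitian. We bound $h$, then $k-k(0)$, then $k(0)$.

Expanding $X=I+U$ and $Y=I+V$ gives
$$2h=(XX^*-YY^*)-UU^*+VV^*.$$
The Hermitian matrix $XX^*-YY^*=C^{-1}(F-G)(C^*)^{-1}$ is similar to $H^{-1}(F-G)$. If $\mu_j$ are the eigenvalues of $F^{-1/2}GF^{-1/2}$, its eigenvalues are therefore
$$\frac{2(1-\mu_j)}{1+\mu_j}=-2\tanh\big(\tfrac12\log\mu_j\big).$$
Hence $\|XX^*-YY^*\|_{HS}\le\mathcal E(F,G)$. Also $\|UU^*\|_{HS}\le\|U\|_{HS}^2$, and likewise for $V$. By (12) and (5),
$$\int\|h\|_{HS}\,dm\le\tfrac12(E+2D)\le E. \tag{13}$$

Next we use the Gaussian averaging argument of Marcinkiewicz and Zygmund. Let $\Gamma$ be a standard Gaussian vector in the real Euclidean space of Hermitian matrices with the Hilbert–Schmidt norm. The scalar $H_\infty$ function $\operatorname{tr}(\Gamma Z)$ has real part $\operatorname{tr}(\Gamma h)$ and imaginary part $\operatorname{tr}(\Gamma k)$. By Kolmogorov's inequality,
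$$m\big\{|\operatorname{tr}(\Gamma(k-k(0)))|>y\big\}\le\frac{1.35}y\int|\operatorname{tr}(\Gamma h)|\,dm .$$
For a fixed Hermitian $M$, the variable $\operatorname{tr}(\Gamma M)$ is centred normal with standard deviation $\|M\|_{HS}$. Its modulus has mean $\sqrt{2/\pi}\,\|M\|_{HS}$, and is at least $\|M\|_{HS}$ with probability greater than $0.3$. Taking expectations and using (13), we get
$$m\{\|k-k(0)\|_{HS}>y\}\le\frac{1.35\sqrt{2/\pi}}{0.3}\cdot\frac Ey\le\frac{4E}y. \tag{14}$$

Finally, $Z(0)=C(0)^{-1}(F^+(0)-G^+(0))$ is the product of a positive definite matrix and a Hermitian one, so its eigenvalues are real. Thus
$$0\le\operatorname{Re}\operatorname{tr}\big(Z(0)^2\big)=\|h(0)\|_{HS}^2-\|k(0)\|_{HS}^2 .$$
Since $h(0)=\int h\,dm$, it follows from (13) that $\|k(0)\|_{HS}\le E$.

If $y<6E$, then (7) is trivial. If $y\ge6E$, then $\|Z\|_{HS}>y$ forces $\|h\|_{HS}>y/3$ or $\|k-k(0)\|_{HS}>y/2$. By (13) and (14), these two sets have total measure at most $3E/y+8E/y$. ∎

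## 4. A matrix inequality

The next lemma is the source of the square root in Theorem 1. In an eigenbasis of $A$, all entries of $A^{-1/2}(B-A)A^{-1/2}$ except one are bounded by $\|B-A\|\sqrt Q$. The exceptional entry is then controlled through the determinant.

**Lemma 5.** *Let $A,B$ be positive definite $n\times n$ matrices. Put*
$$\varepsilon=\|B-A\|,\qquad\rho=\log\det B-\log\det A,\qquad Q=\max(1,\|A\|)^n/\det A.$$
*Then*
$$\mathcal E(A,B)\le|\rho|+6(n-1)\varepsilon+20\log(1+\varepsilon\sqrt Q), \tag{15}$$
$$\mathcal E(A,B)\le-\rho+2n\varepsilon+2\log(1+\varepsilon Q). \tag{16}$$

*Proof.* We may assume that $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\le\dots\le\lambda_n$. Put $R=A^{-1/2}BA^{-1/2}$ and $L(M)=\operatorname{tr}\log_+M$. By monotonicity of eigenvalues, $0<M\le M'$ implies $L(M)\le L(M')$. We have
$$\mathcal E(A,B)=2L(R)-\rho,\qquad I-\varepsilon A^{-1}\le R\le I+\varepsilon A^{-1}. \tag{17}$$

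Let $y_j=\log_+(1/\lambda_j)$. Since $y_j\le\log(\max(1,\|A\|)/\lambda_j)$, we have $\sum_jy_j\le\log Q$. The function $\psi(y)=\log(1+\varepsilon e^y)$ is convex and nondecreasing, with $0\le\psi(0)\le\varepsilon$. Hence, for $c>0$,
$$\log(1+\varepsilon/\lambda_j)\le\psi(y_j)\le\varepsilon+\frac{y_j}c\,\psi(c)\qquad\text{whenever }y_j\le c. \tag{18}$$
If $Q=1$, all the $y_j$ vanish and we use (18) without its last term.

Taking $c=\log Q$ and summing over $j$ gives $L(R)\le n\varepsilon+\log(1+\varepsilon Q)$. This proves (16).

For $n=1$, inequality (15) is obvious. Let $n\ge2$, and put
$$x=\varepsilon\sqrt Q,\qquad\Lambda=\log(1+x),\qquad T=\sum_{j\ge2}\log(1+\varepsilon/\lambda_j).$$
For $j\ge2$ we have $2y_j\le y_1+y_j\le\log Q$. So we may use (18) with $c=\frac12\log Q$, which gives
$$T\le(n-1)\varepsilon+2\Lambda. \tag{19}$$
From $y_1+y_2\le\log Q$ we also get $\varepsilon^2/(\lambda_1\lambda_2)\le x^2$. By (17) and (19), it suffices to prove
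$$L(R)\le\rho_++3T+4\Lambda. \tag{20}$$

*Case 1: $\lambda_2\le2\varepsilon$.* Then $\varepsilon/\lambda_1\le2\varepsilon^2/(\lambda_1\lambda_2)\le2x^2$. By (17),
$$L(R)\le\log(1+2x^2)+T\le3\Lambda+T .$$

*Case 2: $\lambda_2>2\varepsilon$.* Write
$$R=\begin{pmatrix}R_{11}&v^*\\v&R'\end{pmatrix},\qquad\Delta=\operatorname{diag}(\varepsilon/\lambda_2,\dots,\varepsilon/\lambda_n).$$
Then $|v|\le\varepsilon/\sqrt{\lambda_1\lambda_2}\le x$, and $\frac12I\le I-\Delta\le R'\le I+\Delta$. Since $(1-t)(1+t)^2\ge1$ for $0\le t\le\frac12$, we have $\det R'\ge e^{-2T}$. The Schur complement formula gives
$$R_{11}=\frac{\det R}{\det R'}+v^*(R')^{-1}v\le e^{\rho+2T}+2x^2 .$$
Therefore
$$R_{11}+|v|\le e^{\rho_++2T}(1+x+2x^2)\le e^{\rho_++2T}(1+x)^3 .$$

Write $v=|v|u$ with $u$ a unit vector. Since $\begin{pmatrix}1&-u^*\\-u&uu^*\end{pmatrix}\ge0$, we have
$$R\le\begin{pmatrix}R_{11}+|v|&0\\0&I+\Delta+|v|uu^*\end{pmatrix}.$$
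The lower block is at least $I$, and its determinant is
$$e^T\big(1+|v|\,u^*(I+\Delta)^{-1}u\big)\le e^T(1+x).$$
Thus $L(R)\le(\rho_++2T+3\Lambda)+(T+\Lambda)$, which is (20). ∎

## 5. The upper bounds

Let $G$ be admissible in the definition of $\omega_r(F;\delta,d)$, and put $\varepsilon(\zeta)=\|G(\zeta)-F(\zeta)\|$. Integrating (15) gives
$$E\le d+6(n-1)\delta+20\,W\big(\sqrt{Q_F},\delta\big). \tag{21}$$
We have $F^+-G^+=H^+Z$ and $\|H^+\|^2=\|H\|\le\|F\|+\varepsilon/2$. Hence, a.e.,
$$\|F^+-G^+\|^2\le\big(\|F\|+\varepsilon/2\big)\|Z\|^2 . \tag{22}$$

**Proof of Theorem 2.** Put $\varphi=\|Z\|^2/4$. By Theorem 4, $0\le\varphi\le1$ and $\int\varphi\,dm\le D$. By (22) and the Hardy–Littlewood inequality,
$$\|F^+-G^+\|_2^2\le2\delta+4\int_0^1\|F\|^\downarrow\varphi^\downarrow\le2\delta+4\int_0^{\min(1,D)}\|F\|^\downarrow .$$
By (5) and (21), $\min(1,D)\le\tau$. ∎

**Proof of the upper bound in Theorem 1.** Let $F\in\mathcal K_n(a,b)$. If $\sigma<1$, then (9) and (21) give $E\le20\sigma$. Theorem 4 then yields
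$$\|Z\|^\downarrow(t)\le\min(2,11E/t)\le220\min(1,\sigma/t).$$
If $\sigma=1$, the same bound follows from $\|Z\|\le2$.

Since $r/2\le1$, (22) and the Hardy–Littlewood inequality give
$$\|F^+-G^+\|_r^r\le220^r\Big(J_r(\sigma)+\int_0^1\varepsilon^\downarrow(t)^{r/2}\min(1,\sigma/t)^r\,dt\Big).$$
Note that $\delta\le\sigma$. By Jensen's inequality,
$$\int_0^\sigma(\varepsilon^\downarrow)^{r/2}\le\sigma(\delta/\sigma)^{r/2}\le\sigma.$$
For $t>\sigma$ we have $\varepsilon^\downarrow(t)\le\delta/t\le1$. So the integral involving $\varepsilon^\downarrow$ is at most $\int_0^1\min(1,\sigma/t)^rdt$, which is at most $J_r(\sigma)$ because $a\ge1$. Finally, $2\cdot220^2<10^5$. ∎

## 6. The lower bound

Identify $t\in(-\frac12,\frac12)$ with $e^{2\pi it}\in\mathbb T$. For $0<t<\frac12$ define
$$F_{a,b}(-t)=a(t)I,\qquad F_{a,b}(t)=\operatorname{diag}\big(b(t)^{-1/2},\,b(t)^{-1/2},\,1,\dots,1\big). \tag{23}$$
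For $F=F_{a,b}$ we have $\|F(-t)\|=a(t)$, $Q_F(-t)=1$, $\|F(t)\|\le1$ and $Q_F(t)=b(t)$. Hence $F_{a,b}\in\mathcal K_n(a,b)$.

We will perturb this density just to the right of $0$, where it is small. This rotates its spectral factor just to the left of $0$, where it is large.

**Lemma 6.** *Let $f\in\mathcal S_1$ satisfy $f(-t)=a(t)$ for $0<t<\frac12$. Let $0<s\le\frac18$, and let $v\ge0$ be integrable, vanish outside $(0,s)$, and satisfy $\int v\ge s/2$. Fix a sign for which $fe^{\pm v}\in L_1$, and put $g_\theta=fe^{\pm\theta v}$. Then, for $0<r\le2$,*
$$\sup_{0\le\theta\le1}\|f^+-g_\theta^+\|_r^r\ge2^{-15}J_r(8s).$$

*Proof.* Recall the scalar formula
$$f^+(z)=\exp\Big(\frac12\int\frac{\zeta+z}{\zeta-z}\log f(\zeta)\,dm(\zeta)\Big).$$
It shows that, for a.e. $t\in(0,\frac18)$,
$$\frac{g_\theta^+(-t)}{f^+(-t)}=e^{\mp i\theta\phi(t)},\qquad\phi(t)=\frac12\int_0^sv(x)\cot\big(\pi(x+t)\big)\,dx .$$
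Since $\cot y\ge\pi/(4y)$ for $0<y\le\pi/4$,
$$\phi(t)\ge\frac s{16(s+t)}\ge\frac1{32}\min(1,s/t).$$

Put $\xi=\min(1,\phi)$. Then $|1-e^{i\theta\phi}|\le2\xi$ for $0\le\theta\le1$, and
$$\int_0^1|1-e^{i\theta\phi}|^2\,d\theta=2\Big(1-\frac{\sin\phi}\phi\Big)\ge\frac{\xi^2}4 .$$
Indeed, the middle expression is at least $\phi^2/3-\phi^4/60$ for $\phi\le1$, and at least $2(1-\sin1)>\frac14$ for $\phi\ge1$. As $r\le2$, it follows that
$$\int_0^1|1-e^{i\theta\phi(t)}|^r\,d\theta\ge(2\xi)^{r-2}\frac{\xi^2}4=\frac{(2\xi)^r}{16}\ge2^{-12}\min(1,s/t)^r .$$
Now $|f^+(-t)|^2=a(t)$, so Fubini's theorem gives
$$\int_0^1\|f^+-g_\theta^+\|_r^r\,d\theta\ge2^{-12}\int_0^{1/8}a(t)^{r/2}\min(1,s/t)^r\,dt\ge2^{-15}J_r(8s).$$
The last step uses the substitution $t\mapsto t/8$ and the inequality $a(t/8)\ge a(t)$. ∎

**Proof of the lower bound in Theorem 1.** Let $F=F_{a,b}$, let $f$ be its first diagonal entry, and put $s=\sigma/8$. The spectral factor of a diagonal density is the diagonal matrix of the scalar factors.

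By Lemma 6, it therefore suffices to find $v$ as in that lemma, together with diagonal densities $G_\theta$, $0\le\theta\le1$, that are admissible for $\omega_r(F;\delta,d)$ and have first entry $fe^{-\theta v}$. Since $d+n\delta+W(\sqrt b,\delta)\ge8s$, one of the following three cases holds.

*Case 1: $d\ge2s$.* Put $t_0=\min(s,\delta)$ and $v=(s/t_0)\mathbf 1_{(0,t_0)}$. Obtain $G_\theta$ from $F$ by multiplying the first entry by $e^{-\theta v}$. Since $F\le I$ on $(0,t_0)$, we have $\|G_\theta-F\|_1\le t_0\le\delta$. Also $\|\log\det G_\theta-\log\det F\|_1=\theta s\le d$.

*Case 2: $n\delta\ge2s$.* Put $t_0=s/(n-1)$, so that $t_0\le2s/n\le\delta$. Let $v=(n-1)(\log2)\mathbf 1_{(0,t_0)}$. Then $\int v=s\log2\ge s/2$.

Multiply the first entry of $F$ by $e^{-\theta v}$, and each other diagonal entry by $e^{\theta v/(n-1)}\le2$. Then $\det G_\theta=\det F$ and $\|G_\theta-F\|_1\le t_0\le\delta$.

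*Case 3: $W(\beta,\delta)\ge2s$, where $\beta=\sqrt b$.* We claim that there is $v$ as in Lemma 6 with
$$\int_0^s\frac{e^v-1}\beta\le\delta. \tag{24}$$
Take $\eta$ from (8) and put $u=\log_+(\eta\beta)$. This function is nonincreasing on $(0,1)$, and
$$\int_0^1u\ge2s,\qquad\int_0^1\frac{e^u-1}\beta=\delta .$$

Suppose first that $\int_0^1\min(u,1)\ge s$. Since $1/\beta$ is positive and nondecreasing,
$$\int_0^s\frac1\beta\le\int_0^1\frac{\min(u,1)}\beta\le\int_0^1\frac{e^u-1}\beta=\delta .$$
So $v=(\log2)\mathbf 1_{(0,s)}$ works.

Suppose instead that $\int_0^1\min(u,1)<s$. Then $\{u>1\}\subset(0,s)$ and $\int_{\{u>1\}}u\ge2s-s=s$. So $v=u\mathbf 1_{\{u>1\}}$ works. This proves the claim.

Now multiply the first entry of $F$ by $e^{-\theta v}$ and the second by $e^{\theta v}$. Then $\det G_\theta=\det F$. Moreover $G_\theta=F$ outside $(0,s)$, and $\|G_\theta-F\|\le(e^v-1)/\beta$ on $(0,s)$. By (24), $\|G_\theta-F\|_1\le\delta$. ∎

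## 7. Consequences

**Proof of Corollary 3.** By Hölder's inequality, $\int_0^\tau\|F\|^\downarrow\le\|F\|_{p_0}\tau^\kappa$. By Theorem 2, parts (a) and (b) therefore reduce to bounds on $W(\sqrt{Q_F},\delta)$.

(a) We have $\log(1+x)\le x^\gamma/\gamma$ for $x\ge0$, and $\gamma/(1-\gamma)=2p$. If $w\ge0$ and $\int w\le\delta$, Hölder's inequality gives
$$\int\log\big(1+w\sqrt{Q_F}\big)\le\frac1\gamma\int w^\gamma Q_F^{\gamma/2}\le\frac1\gamma\,\delta^\gamma\|Q_F\|_p^{\gamma/2}.$$

(b) We prove a bound valid in any Orlicz class. Let $\Psi$ be convex and positive on $(0,\infty)$ with $\Psi(0)=0$, and suppose that $\int\Psi(|\ell_F|/N)\,dm\le1$ for some $N>0$. Let $0<\nu<1$ and $y_0=|\log\nu|$. By convexity, $y\le y_0\Psi(y/N)/\Psi(y_0/N)$ for $y\ge y_0$. Hence (10), with $\eta=\sqrt\nu$, gives
$$W\big(\sqrt{Q_F},\delta\big)\le\frac\delta{\sqrt\nu}+\frac12\int(|\ell_F|-y_0)_+\,dm\le\frac\delta{\sqrt\nu}+\frac{|\log\nu|}{2\Psi(|\log\nu|/N)}. \tag{25}$$
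To obtain (b), take $\Psi(y)=y^p$ and $\nu=\delta$, and let $N$ decrease to $\|\ell_F\|_p$.

For comparison, the corresponding terms in the Orlicz estimate [9, Theorem 3.1] are $6n\delta/\nu$ and $4(n+1)|\log\nu|/\Psi(|\log\nu|/N)$.

(c) We choose $b$, and a number $s\in(0,1)$ with $W(\sqrt b,\delta)\ge s$.

For the first estimate, put $t_0=\delta^\gamma$. Let $b=t_0^{-1/p}$ on $(0,t_0)$ and $b=1$ elsewhere, so that $\|b\|_p\le2^{1/p}$. The test function $w=(\delta/t_0)\mathbf 1_{(0,t_0)}$ satisfies $w\sqrt b=1$ on $(0,t_0)$. So we may take $s=\delta^\gamma/2$.

For the second estimate, put $t_0=(4|\log\delta|)^{-p}$. Let $b=\delta^{-4}$ on $(0,t_0)$ and $b=1$ elsewhere, so that $\|\log b\|_p=1$. The test function $w\equiv\delta$ shows that we may take $s=t_0|\log\delta|=4^{-p}|\log\delta|^{1-p}$.

In both cases let $a=s^{-1/p_0}$ on $(0,s)$ and $a=1$ elsewhere. Then $\|a\|_{p_0}\le2$ and $J_2(\sigma)\ge\int_0^sa=s^\kappa$. Theorem 1 gives the two stated lower bounds.

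It remains to find examples that do not depend on $\delta$. Take $a(t)=t^{-\alpha}$ with $0\le\alpha<1/p_0$, or with $\alpha=0$ if $p_0=\infty$. Take $q>p$, or $q=\infty$ if $p=\infty$. Let
$$b(t)=t^{-1/q}\qquad\text{or}\qquad b(t)=\exp(t^{-1/q}).$$
Then $F=F_{a,b}$ lies in $L_{p_0}$, and $Q_F\in L_p$ or $\ell_F\in L_p$, respectively. For every $\delta$, these functions $b$ dominate the step functions above with $q$ in place of $p$. Since $J_2(\sigma)\ge\sigma^{1-\alpha}$, Theorem 1 gives, respectively,
$$\omega_2(F;\delta,0)\ge c\,\delta^{\frac{2q}{2q+1}(1-\alpha)}\qquad\text{or}\qquad\omega_2(F;\delta,0)\ge c\,|\log\delta|^{(1-q)(1-\alpha)}$$
for all $\delta\le1/e$, with $c>0$ independent of $\delta$. We may take $q$ arbitrarily close to $p$ and $\alpha$ arbitrarily close to $1/p_0$. Hence no better exponent is possible. ∎

Finally, the same method solves the problem in which only the mean of $\log\det G$ is controlled. Define $\widetilde\omega_r$ in the same way as $\omega_r$, but replace the condition $\|\log\det F-\log\det G\|_1\le d$ by the weaker condition
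$$\int(\log\det F-\log\det G)\,dm\le d .$$

**Theorem 7.** *Theorem 1 holds for $\widetilde\omega_r$, with the same constants, if $\sigma$ is replaced by $\min\{1,\ d+n\delta+W(b,\delta)\}$ and the second matrix in (23) is replaced by $\operatorname{diag}(b(t)^{-1},1,\dots,1)$.*

*Proof.* For $F\in\mathcal K_n(a,b)$, integrating (16) gives $E\le d+2n\delta+2W(b,\delta)$. The upper bound then follows exactly as in Section 5.

The modified density still lies in $\mathcal K_n(a,b)$, and Cases 1 and 2 of Section 6 are unchanged. In Case 3, take $\beta=b$, choose $v$ satisfying (24), and multiply only the first entry by $e^{\theta v}$. Then $\|G_\theta-F\|_1\le\delta$ and $\det G_\theta\ge\det F$, so $G_\theta$ is admissible. Now apply Lemma 6 with the plus sign. ∎

Since $Q_F\in L_p$ is equivalent to $Q_F^2\in L_{p/2}$, the computations in Corollary 3(a) and (c) apply to this problem with $p/2$ in place of $p$. Thus, for bounded $F$ with $Q_F\in L_p$ and $d=0$, the sharp rate is $\delta^{p/(p+1)}$ when only the mean of $\log\det G$ is controlled. It is $\delta^{2p/(2p+1)}$ when $\log\det G$ is controlled in $L_1$.

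## References

1. M. Alexis, L. Becker, D. Oliveira e Silva, C. Thiele, *An $SU(2n)$-valued nonlinear Fourier transform*, arXiv:2601.03987 (2026).
2. S. Barclay, *Continuity of the spectral factorization mapping*, J. London Math. Soc. (2) 70 (2004), 763–779.
3. C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
4. T. M. Cover, J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
5. B. Davis, *On the weak type (1,1) inequality for conjugate functions*, Proc. Amer. Math. Soc. 44 (1974), 307–311.
6. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
7. L. Ephremidze, G. Janashia, E. Lagvilava, *On approximate spectral factorization of matrix functions*, J. Fourier Anal. Appl. 17 (2011), 976–990.
8. L. Ephremidze, E. Shargorodsky, I. Spitkovsky, *Quantitative results on continuity of the spectral factorization mapping in the scalar case*, Bol. Soc. Mat. Mex. 22 (2016), 517–527; arXiv:1603.01101.
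9. L. Ephremidze, E. Shargorodsky, I. Spitkovsky, *Quantitative results on continuity of the spectral factorization mapping*, J. London Math. Soc. (2) 101 (2020), 60–81; arXiv:1804.00039. Theorem numbers refer to the arXiv version.
10. H. Helson, D. Lowdenslager, *Prediction theory and Fourier series in several variables*, Acta Math. 99 (1958), 165–202.
11. S. Sra, *Positive definite matrices and the S-divergence*, Proc. Amer. Math. Soc. 144 (2016), 2787–2797.
12. N. Wiener, P. Masani, *The prediction theory of multivariate stochastic processes, I*, Acta Math. 98 (1957), 111–150.
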